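\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbT}{\mathbb T}
\newcommand{\Sch}{\mathcal S}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ducks on the torus: a sharp count up to exponentially long periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We count the limit cycles of a generic slow-fast system on the two-torus with a convex slow curve. For every small $\eps$, at most $2m+2$ closed trajectories make fewer than $e^{c/\eps}$ turns in the slow direction, where $m$ is an explicit invariant of the system. The bound is attained at every non-integer rational rotation number in this range. The range is optimal up to the value of $c$. We also find the exponential size of the windows of $\eps$ where the rotation number is not an integer, and the scaling limit of the rotation number in these windows.
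\end{abstract}

\section{Introduction}

A slow-fast system on the two-torus,
\begin{equation}\label{eq-main}
\dot x=f(x,y,\eps),\quad \dot y=\eps g(x,y,\eps),\qquad (x,y)\in\bbT^2=\bbR^2/2\pi\bbZ^2,
\end{equation}
needs no parameter besides $\eps$ to produce \emph{canard} (or \emph{duck}) cycles. These are limit cycles that follow the repelling part of the slow curve $M=\{f(x,y,0)=0\}$ over a distance that does not shrink with $\eps$. Guckenheimer and Ilyashenko~\cite{GI} found this effect in an example, and Schurov~\cite{S1} proved it for every nondegenerate system with a convex slow curve. By his theorem, the rotation number is an integer outside a sequence of exponentially short windows of $\eps$. Each window contains intervals on which there are exactly two cycles, both canards.

Inside a window the rotation number takes all values between two consecutive integers, and the value $p/q$ gives cycles with $q$ turns along the $y$-axis. Later work treats $q=1$ and $q=2$. For $q=1$ and a generic connected slow curve, the number of cycles is at most the number of folds~\cite{S2,S3}. For $q=2$, Schurov and Solodovnikov~\cite{SS} constructed open sets of systems with a convex slow curve and any prescribed odd number of canard cycles. They give no upper bound for the total number of cycles. For systems that reduce to a Riccati equation, the windows have been studied by the WKB method~\cite{AGG,A}; there the Poincar\'e map is a M\"obius map, and no limit cycle has $q\ge2$.

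Here we find the exact maximal number of cycles for all $q\le e^{c/\eps}$ at once, and show that this range cannot be essentially enlarged. Section~2 states the results and derives them from four lemmas. Section~3 collects the facts on transition maps and normal forms that we use. The lemmas are proved in Sections~4 and~5.

Several tools come from earlier work. The map $b$ defined below is, in another coordinate, the release map of~\cite{SS}. Writing transition maps in exponential form is standard in canard theory~\cite{DR}. Long orbits are controlled by versions of the real bounds of Herman and \'Swi\k{a}tek for critical circle maps (see~\cite{Sw,dFdM}), and cycles are counted with Singer's minimum principle (see~\cite{MS}).

\section{Slow-fast systems on the two-torus and Poincar\'e map}

\subsection{Preliminary statement of the main result}

All systems are $C^\infty$ on $\bbT^2\times[0,1]$, and the space of systems carries the $C^\infty$ topology.

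\begin{theorem}\label{thm-prelim}
For an open and dense set of the systems considered in~\cite{S1}, there are an integer $m\ge0$ and a constant $c>0$ with the following property. For all small $\eps$, at most $2m+2$ closed trajectories make fewer than $e^{c/\eps}$ turns along the $y$-axis. In each window close enough to zero, this bound is attained at every non-integer rational rotation number with denominator less than $e^{c/\eps}$.
\end{theorem}

This follows from Theorem~\ref{thm-main}, which also identifies $m$.

\subsection{Full statement of the main result}

We keep the hypotheses of~\cite{S1}, with convexity in its coordinate-free form.
\begin{enumerate}
\item $g>0$.
\item $M$ is a smooth connected closed curve.
\item $M$ lifts to the open square $\{|x|,|y|<\pi\}$ and is tangent to the $x$-direction at exactly two points, the jump points $G^\pm$.
\item $f_x(x,y,0)\ne0$ on $M\setminus\{G^+,G^-\}$.
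\item $f_{xx}(x,y,0)\ne0$ and $f_y(x,y,0)\ne0$ at $G^\pm$.
\end{enumerate}
Divide the system by $g$, and orient the $x$-axis so that $f>0$ outside $M$. For small $\eps$ we may then assume that $g=1$, $G^\pm=(0,\mp1)$, and
\begin{equation}\label{eq-norm}
f(0,y,\eps)<0\ \text{ for }|y|<1,\qquad f(\pi,y,\eps)>0,\qquad f(x,\pi,0)\equiv\mathrm{const}.
\end{equation}
To achieve this, first move the folds of $\{f(\cdot,\cdot,\eps)=0\}$ to $y=\pm1$. Then shift $x$ by a function of $(y,\eps)$ that is constant in $y$ near $\pm1$ and whose graph joins the folds inside the oval. Finally, apply a diffeomorphism that preserves the circles $y=\mathrm{const}$ and is the identity near $\{x=0,\ |y|\le1\}$. These changes do not affect the numbers $m,s_*,\kappa,\mu,W$ defined below.

Let $M^+\subset\{0<x<\pi\}$ and $M^-\subset\{-\pi<x<0\}$ be the unstable and stable arcs of $M$, and let $\lambda^\pm(y)$ be the value of $f_x(x,y,0)$ on $M^\pm$. Put
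\[
\Phi^+(y)=\int_{-1}^y\lambda^+,\qquad \Phi^-(y)=\int_y^1|\lambda^-|,\qquad A^\pm=\Phi^\pm(\pm1),\qquad b=\Phi^-\circ(\Phi^+)^{-1}.
\]
The map $b\colon[0,A^+]\to[0,A^-]$ is a decreasing homeomorphism. It has a unique fixed point $s_*=\Phi^+(y_*)=\Phi^-(y_*)$. Put
\[
\kappa=-b'(s_*)=\frac{|\lambda^-(y_*)|}{\lambda^+(y_*)},\qquad D(s)=b(b(s))-s,\quad s\in[s_*,A^+].
\]
Counting cycles requires one more condition.
\begin{enumerate}\setcounter{enumi}{5}
\item $\kappa\ne1$, $A^+\ne A^-$, and all zeros of $D$ in $(s_*,A^+)$ are simple.
\end{enumerate}
Since $D'(s_*)=\kappa^2-1$ and $D(A^+)=A^--A^+$, there are then finitely many such zeros. \emph{We denote their number by $m$.} It is the number of orbits of $b$ of least period two.

\begin{remark}\label{rem-generic}
Condition 6 is open, and $m$ is locally constant. The condition is also dense. Multiplying $f$ by a positive function, we can multiply $\lambda^+$ and $\lambda^-$ by arbitrary positive functions equal to $1$ near $y=\pm1$. So we can first achieve $\kappa\ne1$. For $y\ge y_*$ we have
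\begin{equation}\label{eq-B}
D(\Phi^+(y))=B(y)-\Phi^+(y),\qquad B=b\circ\Phi^-,
\end{equation}
where $B'>0$ on $[y_*,1)$ and $B$ does not depend on $\lambda^+|_{(y_*,1)}$. A small bump of $\lambda^+$ just to the right of $y_*$ adds a constant to~\eqref{eq-B} beyond its support. By Sard's theorem, almost every small constant gives condition 6.
\end{remark}

\begin{definition}
Fix $y_0\in(-1,y_*)$. As in~\cite{S1}, a \emph{canard} is a trajectory that meets the segment $\{y=y_0,\ 0\le x\le\pi\}$.
\end{definition}

Let $P=P_\eps$ be the Poincar\'e map from $y=-\pi$ to $y=\pi$. We use the same letter for its lift along trajectories, and put $\rho(\eps)=\lim_j P^j(x)/(2\pi j)$. For a non-integer rational number $\rho=[a_0;a_1,\dots,a_L]$ with $a_L\ge2$, let $L(\rho)=L$ be the length of its continued fraction. Then $L(p/q)\le2\log_2q$.

The windows are described by the quantities
\begin{gather*}
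\Theta(y)=\oint\frac{dx}{f(x,y,0)}\quad(1<|y|\le\pi),\qquad W=\int_{1<|y|<\pi}\frac{dy}{\Theta(y)},\\
\mu(s)=\exp\Big(\lambda^-(y)\ \mathrm{p.v.}\!\oint\frac{dx}{f(x,y,0)}\Big)\quad\text{for }s=\Phi^+(y),\qquad \mu=\mu(s_*),
\end{gather*}
and by the following homeomorphisms of the circle $\bbR\cup\{\infty\}$:
\begin{equation}\label{eq-limit}
F_\tau(v)=\begin{cases}\tau-v^{-\kappa},&v>0,\\ \tau+\mu|v|^{-\kappa},&v<0,\end{cases}\qquad F_\tau(0)=\infty,\quad F_\tau(\infty)=\tau .
\end{equation}
Let $\rho_{\kappa,\mu}(\tau)\in[0,1]$ be the continuous branch of the rotation number of $F_\tau$ that vanishes for large negative $\tau$.

\begin{theorem}[Main result]\label{thm-main}
Under conditions 1--5 there are positive sequences $\eps_n$, $\ell_n$ and a constant $C_0$ with the following properties.
\begin{enumerate}
\item $\eps_n\sim W/n$ and $\ln\ell_n\sim-s_*n/W$.
\item If $n$ is large and $\eps_{n+1}+C_0\ell_{n+1}\le\eps\le\eps_n-C_0\ell_n$, then $\rho(\eps)=n+1$ and there are exactly two closed trajectories, both hyperbolic. For every small $\eps$ with $\rho(\eps)\in\bbZ$ there are at most two.
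\item $\rho(\eps_n-\tau\ell_n)-n\to\rho_{\kappa,\mu}(\tau)$, locally uniformly in $\tau\in\bbR$.
\end{enumerate}
Under conditions 1--6 there is, moreover, $c_*>0$ such that the following holds for every sufficiently large non-integer rational $\rho_0$ with $L(\rho_0)\le c_*\rho_0$.
\begin{enumerate}\setcounter{enumi}{3}
\item Whenever $\rho(\eps)=\rho_0$, there are at most $2m+2$ closed trajectories, and all of them are canards.
\item On some interval of $\eps$ we have $\rho(\eps)=\rho_0$ and there are exactly $2m+2$ closed trajectories, all hyperbolic.
\end{enumerate}
\end{theorem}

Since $\rho(\eps)\sim W/\eps$, assertions 4 and 5 cover all denominators $q\le e^{c/\eps}$. They also cover arbitrarily large denominators with a short continued fraction. The count in assertion 2 is due to~\cite{S1}; what is new there is the size of the windows.

\begin{remark}
The map $F_\tau$ has no fixed point exactly when $-\mu^{1/(1+\kappa)}\tau_\kappa<\tau<\tau_\kappa$, where $\tau_\kappa=(1+\kappa)\kappa^{-\kappa/(1+\kappa)}$. So the set $\{\eps: n<\rho(\eps)<n+1\}$ has diameter and measure asymptotic to $(1+\mu^{1/(1+\kappa)})\tau_\kappa\ell_n$. In particular, $s_*/W$ is the supremum of the constants $C$ for which the main theorem of~\cite{S1} can hold with windows of length $O(e^{-Cn})$.
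\end{remark}

One would like to remove the restriction on the period. The next theorem shows that this is impossible.

\begin{theorem}\label{thm-sharp}
\begin{enumerate}
\item For every $k$ there is a nonempty open set of systems that satisfy conditions 1--6 with $m=0$ and have the following property. For all large $n$ there is an interval of $\eps$ on which $n<\rho(\eps)<n+1$ and at least $k$ closed trajectories make at most $e^{C/\eps}$ turns along the $y$-axis. Here $C$ does not depend on $n$.
\item For a residual set of systems satisfying conditions 1--6, the number of hyperbolic limit cycles is unbounded as $\eps\to0$.
\end{enumerate}
\end{theorem}

Part 2 is an instance of a known consequence of Herman's linearization theorem; see~\cite{Be,Sh}. We do not determine the best value of $c_*$. Nor do we decide whether, for a generic system, the unboundedness in part 2 already occurs at exponential periods.

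\subsection{Poincar\'e map}

On the covering plane, let $a^+$ be the value of $x$ at $y=-\pi$ on the trajectory through $G^-=(0,1)$. Let $a^-$ be the value of $x$ at $y=\pi$ on the trajectory through $G^+=(0,-1)$. These two trajectories follow the whole of $M^+$ and the whole of $M^-$, respectively. Write
\[
T(\eps)=a^--a^+=2\pi n+t,\qquad n\in\bbZ,\quad -\pi\le t<\pi .
\]
From now on $P$ is written in the coordinate $u=x-a^+$, and $|u|$ is the distance from $u$ to $0$ on the circle. The \emph{level} $s(u)$ is the point of $[0,A^+]$ nearest to $-\eps\ln|u|$, with $s(0)=A^+$. Every $o(1)$ refers to $\eps\to0$ and is uniform in the other variables over the stated range. The letters $c$, $C$ denote positive constants that may change from line to line.

\begin{lemma}[Shape Lemma]\label{lem-shape}
\begin{enumerate}
\item For all $u$, with $s=s(u)$,
\[
\eps\ln P'(u)=s-b(s)+o(1),\qquad \min\{-\eps\ln|P(u)-t|,\,A^-\}=b(s)+o(1).
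\]
If $s(u)\ge s_*-o(1)$, the trajectory of $u$ is a canard.
\item For $h=e^{-s/\eps}$, with $s$ in a compact subinterval of $(0,A^+)$,
\[
P(-h)=2\pi n+t+\varphi_-(h),\qquad P(h)=2\pi(n+1)+t-\varphi_+(h),
\]
where $\varphi_\pm(h)=e^{-b_\pm(s)/\eps}$. There are numbers $c^+(\eps),c^-(\eps)\to0$ such that, for both signs $\sigma$,
\[
b_\sigma(s)=b(s-c^+)+c^-+O(\eps)\ \text{ in }C^3,\qquad \frac{\varphi_-(h)}{\varphi_+(h)}=\mu(s)+o(1).
\]
\item The equation $\varphi_+(r)=r$ has a solution $r=r(\eps)=e^{-(s_*+o(1))/\eps}$, and $|d\ln r/d\eps|\le e^{o(1)/\eps}$.
\end{enumerate}
\end{lemma}

Let $\Sch$ denote the Schwarzian derivative. As a function of $\ln h$, the function $\ln\varphi_\sigma$ has first derivative $b'(s)+o(1)$, and its second and third derivatives are $o(1)$. Hence, for $h=|u|$ and $s=s(u)$ in a compact subinterval of $(0,A^+)$,
\begin{equation}\label{eq-jets}
\begin{gathered}
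\frac{h\varphi_\sigma'}{\varphi_\sigma}=b'(s)+o(1),\qquad \frac{uP''}{P'}=b'(s)-1+o(1),\\
u^2\Sch P=\frac{1-b'(s)^2}{2}+o(1).
\end{gathered}
\end{equation}
Negative Schwarzian derivative is preserved by composition, and the inverse map then has positive Schwarzian derivative. Also, $\Sch F=-2w''/w$ for $w=(F')^{-1/2}$. Thus $\Sch F<0$ makes $w$ strictly convex.

\begin{lemma}[Monotonicity Lemma]\label{lem-monot}
$T'(\eps)=-(2\pi W+o(1))/\eps^2$.
\end{lemma}

In the next two lemmas we assume $\kappa>1$, but not the rest of condition 6. Fix $\delta>0$ and $1<k_0<k_1$ such that
\[
k_0<-b'<k_1\quad\text{on}\quad J=[b(s_*+2\delta),\,s_*+2\delta]\subset(0,A^+).
\]
Then $D>0$ on $(s_*,s_*+2\delta]$. Put
\[
h_*=re^{-\delta/\eps},\qquad K(h)=[-h,h],\qquad K=K(h_*),\qquad 2K=K(2h_*).
\]
When $\rho(\eps)=p/q$ in lowest terms, put $\Pi=P^q-2\pi p$ and $L=L(p/q)$.

\begin{lemma}[Return Lemma]\label{lem-return}
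There are $c_0,C_1>0$ such that the following holds if $\eps$ is small, $\rho(\eps)=p/q\notin\bbZ$ and $\eps L\le c_0$.
\begin{enumerate}
\item $\Sch P<0$ outside $K\cup P(K)$. The arcs $P^j(2K)$, $0\le j<q$, are pairwise disjoint, and $\Pi(2K)$ has length less than $h_*$.
\item The number $d=\eps\ln(P^{q-2})'(P^2(0))$ satisfies $|d|\le C_1\eps L$. For $u\in K$ and $s=s(u)$,
\[
\eps\ln\Pi'(u)=d-D(s)+o(1).
\]
\item If in addition $s$ is bounded away from $A^+$, then
\[
\frac{u\Pi''(u)}{\Pi'(u)}=D'(s)+o(1),\qquad \eps\ln\frac{\Pi(u)-\Pi(0)}{u}=d-D(s)+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}[Growth Lemma]\label{lem-growth}
There is $c_1>0$ with the following property. If, under the hypotheses of Lemma~\ref{lem-return}, $\rho(\eps)=[a_0;1,\dots,1,2]$ and $\Pi(0)=0$, then $d\ge c_1\eps L-o(1)$.

The constants $c_0,c_1,C_1$ depend only on $\delta$, $k_0$, $k_1$ and an upper bound for $|\ln\mu(s)|$ on $J$.
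\end{lemma}

\subsection{Counting canard cycles}

In this subsection we derive Theorems~\ref{thm-main} and~\ref{thm-sharp} from the lemmas.

\subsubsection{Heuristic ideas}

At the scale $r$ the map $P$ looks like~\eqref{eq-limit}. For $\kappa>1$ this is a critical circle map with negative Schwarzian derivative and a single critical orbit, so it has at most two cycles. Extra cycles can hide only in the tiny arc $K$ that stands for the critical point. There the second iterate of $P$ sends the level $s$ to $b(b(s))$, and the other $q-2$ iterates act as a linear map with slope $e^{d/\eps}$. So the extra cycles correspond to solutions of $D(s)=d$, on both sides of zero. Each partial quotient of $\rho$ contributes $O(\eps)$ to $d$. Thus about $1/\eps$ partial quotients are needed before $D=d$ can have more solutions than $D=0$.

\subsubsection{Windows on the line of $\eps$}\label{sss-windows}

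We prove assertions 1--3 of Theorem~\ref{thm-main}, using only Lemmas~\ref{lem-shape} and~\ref{lem-monot}. Define
\[
T(\eps_n)=2\pi n,\qquad \ell_n=\frac{\eps_n^2\,r(\eps_n)}{2\pi W}.
\]
Since $T\sim2\pi W/\eps$, assertion 1 follows. For $|\eps-\eps_n|\le\sqrt{\ell_n}$, Lemma~\ref{lem-shape} gives $r(\eps)\sim r(\eps_n)$, and therefore
\begin{equation}\label{eq-tau}
t/r=(1+o(1))\tau\qquad\text{for }\eps=\eps_n-\tau\ell_n.
\end{equation}
Outside these neighbourhoods of the points $\eps_n$ we have $|t|/r\to\infty$.

The displacement $P(u)-u$ equals $2\pi(n+1)+t-2r$ at $u=r$, and $2\pi n+t+(1+\mu+o(1))r$ at $u=-r$. In particular, $\rho(\eps)\sim W/\eps$. If $t>(2+\mu)r$, the displacement takes values on both sides of $2\pi(n+1)$, so $\rho=n+1$. If $t<-(2+\mu)r$, it takes values on both sides of $2\pi n$, so $\rho=n$. In both cases there are at least two fixed points. We record the consequence
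\begin{equation}\label{eq-t}
\rho(\eps)\notin\bbZ\quad\Longrightarrow\quad |t|\le(2+\mu)r .
\end{equation}
By Lemma~\ref{lem-shape}, every solution of $P'=1$ has level $s_*+o(1)$. By~\eqref{eq-jets} there is at most one on each side of zero. Rolle's theorem on the circle now gives at most two fixed points, and shows that both are hyperbolic if there are two. This proves assertion 2 with $C_0=3+\mu$.

For fixed $v>0$, Lemma~\ref{lem-shape} and~\eqref{eq-jets} give $\varphi_+(rv)/r\to v^{-\kappa}$ and $\varphi_-(rv)/r\to\mu v^{-\kappa}$. Hence, if $\eps\to0$ and $t/r\to\tau$, the map $P$ in the coordinate $v=(2/r)\tan(u/2)$ tends to $F_\tau$ at every $v\ne0,\infty$. The lifts $P-2\pi n$ tend to the lift used to define $\rho_{\kappa,\mu}$. They are monotone and their limit is continuous, so the convergence is uniform. Continuity of the rotation number gives
\begin{equation}\label{eq-rho}
\rho(\eps)-n=\rho_{\kappa,\mu}(t/r)+o(1)\qquad\text{for bounded }t/r.
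\end{equation}
Together with~\eqref{eq-tau}, this is assertion 3.

\subsubsection{The upper bound}

We prove assertion 4. Let $\rho(\eps)=\rho_0=p/q$. If $s(u)\le s_*$, then Lemma~\ref{lem-shape} and~\eqref{eq-t} give $s(P(u))\ge s_*-o(1)$. So every trajectory is a canard.

Replacing $f(x,y,\eps)$ by $f(-x,-y,\eps)$ reverses time. It preserves~\eqref{eq-norm}, the rotation number and the number of cycles, and it replaces $b$ by $b^{-1}$. We may therefore assume $\kappa>1$.

Surround the $m$ zeros of $D$ in $(s_*,A^+)$ by disjoint closed intervals inside $(s_*+2\delta,A^+)$ on which $D'\ne0$. On the rest of $[s_*+\delta/2,A^+]$ we have $|D|\ge d_0>0$. Since $\eps L\le c_*W+o(1)$, we can choose $c_*$ so small that Lemma~\ref{lem-return} applies and $|d|\le d_0/2$.

Call $u$ \emph{neutral} if $\Pi'(u)=1$. By Lemma~\ref{lem-return}, a neutral point of $K$ has its level in one of the $m$ intervals. Over each interval, $\Pi'$ is strictly monotone on either side of zero. Thus
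\begin{equation}\label{eq-neutral}
K\text{ contains at most $2m$ neutral points, and }\Pi'(\pm h_*)<1 .
\end{equation}

\begin{proposition}\label{prop-orbit}
Some periodic orbit of $P$ misses $K$ and has multiplier at least~$1$.
\end{proposition}
\begin{proof}
Some periodic orbit has multiplier at least $1$, since two neighbouring periodic points cannot both attract. So we may suppose that $K$ contains a fixed point of $\Pi$. Since $\Pi(2K)$ is shorter than $h_*$, the map $\Pi$ sends $2K$ into its interior. The same is then true of each of the disjoint arcs $P^j(2K)$, $0\le j<q$. Their union contains every periodic orbit that meets $K$.

On a complementary arc, $\Pi(u)-u$ is negative at the left end and positive at the right end. The orbit of its first zero has the required properties.
\end{proof}

This orbit cuts the circle into $q$ open arcs, which $P$ permutes cyclically. Let $\Delta=(u_0,u_1)$ be the arc containing $K$. Every other periodic orbit meets $\Delta$ exactly once. By Rolle's theorem, the number of periodic orbits is at most the number of neutral points in $\Delta$.

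If $u\in\overline\Delta\setminus K$, the points $P^j(u)$, $0\le j<q$, avoid $K\cup P(K)$. Hence $w=(\Pi')^{-1/2}$ is strictly convex on $[h_*,u_1]$. Since $w(h_*)>1\ge w(u_1)$, there is at most one neutral point in $(h_*,u_1)$. The same holds in $(u_0,-h_*)$. With~\eqref{eq-neutral} we get at most $2m+2$ periodic orbits, which proves assertion 4.

\subsubsection{The bound is attained}\label{sss-attain}

Let $\rho_0=p/q$ be large. The number $P^q_\eps(0)-2\pi p$ depends continuously on $\eps$. It is negative when $\rho(\eps)<\rho_0$ and positive when $\rho(\eps)>\rho_0$. So for some $\eps$ we have $\Pi(0)=0$, and then $\rho(\eps)=\rho_0$.

Fix $m+1$ levels in $(s_*+\delta,A^+)$ that interlace the $m$ intervals chosen above. By the last formula of Lemma~\ref{lem-return}, the sign of $\Pi(u)-u$ alternates along these levels, on each side of zero. So $K$ contains $2m+1$ fixed points of $\Pi$, counting $0$. They lie on different orbits. With the orbit of Proposition~\ref{prop-orbit}, we have exactly $2m+2$ cycles.

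All $2m+2$ possible neutral points of $\Delta$ now lie strictly between consecutive fixed points. So the fixed points in $\Delta$ are hyperbolic, and each of $(u_0,-h_*)$ and $(h_*,u_1)$ contains a neutral point. If the remaining orbit had multiplier $1$, strict convexity of $w$ would give $\Pi''(u_1)<0<\Pi''(u_0)$. But an iterate of $P$ conjugates the germs of $\Pi$ at $u_0$ and $u_1$, and an increasing conjugacy preserves the sign of the second derivative at a neutral fixed point. Hence all cycles are hyperbolic, and they persist for nearby $\eps$. Theorem~\ref{thm-main} is proved. \qed

\subsubsection{Longer cycles}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
1. Start with $f=e^{-\sin x}(\frac32-\cos x-\cos y)$, $g=1$, and normalize it as in~\eqref{eq-norm}. Here $|\lambda^-|>\lambda^+$ on $(-1,1)$, so $\kappa>1$ and $D>0$ on $(s_*,A^+]$. Change $\lambda^+$ on a compact part of $(y_*,1)$ so that in~\eqref{eq-B} the graph of $\Phi^+$ over $(y_*,1]$ lies below that of $B$ and touches it at exactly $k$ points, all interior. This is possible because $B'>0$.

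For the resulting system $f_0$ choose $\delta,k_0,k_1$ and a bound for $|\ln\mu(s)|$ on $J$. The same data serve all nearby systems, and hence so do $c_0,c_1,C_1$. Choose levels $s_0<\dots<s_{2k}$ in $(s_*+2\delta,A^+)$ with $D(s_i)=0$ for odd $i$ and $D(s_i)>0$ for even $i$. Choose $0<\gamma<c_0$ with $C_1\gamma<D(s_i)$ for all even $i$. Consider the systems near $f_0$ for which
\[
D>0\text{ on }(s_*,A^+],\quad D(s_i)<c_1\gamma\ \ (i\text{ odd}),\quad D(s_i)>C_1\gamma\ \ (i\text{ even}).
\]
They form an open set, on which condition 6 holds with $m=0$. The set is nonempty: decrease $\lambda^+$ slightly, just to the right of $y_*$.

Take such a system and a large $n$. Let $\rho_0=[n;1,\dots,1,2]$ have length $L=\lfloor\gamma n/W\rfloor$. As in Section~\ref{sss-attain}, choose $\eps$ with $\rho(\eps)=\rho_0$ and $\Pi(0)=0$. Then $\eps L\to\gamma$ and $q\le2^L\le e^{C/\eps}$. Lemmas~\ref{lem-return} and~\ref{lem-growth} give
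\[
c_1\gamma-o(1)\le d\le C_1\gamma+o(1).
\]
So $\Pi(u)-u$ has alternating signs at the points $u=e^{-s_i/\eps}$. This gives at least $2k$ closed trajectories, and the sign changes persist for nearby $\eps$.

2. Let $U_k$ be the open set of systems that have at least $k$ hyperbolic limit cycles for some $\eps<1/k$. It is enough to show that $U_k$ is dense. Given a system, choose $\eps'<1/k$ such that $\rho(\eps')$ is the golden mean modulo $1$. By Herman's theorem~\cite{H}, a $C^\infty$ circle diffeomorphism with this rotation number is $C^\infty$-conjugate to a rotation.

Approximate this rotation by $x\mapsto x+2\pi p/q+\eta\sin kqx$ with $\eta>0$ very small. The latter map has $2k$ hyperbolic periodic orbits. Conjugating back, we get a diffeomorphism $C^\infty$-close to $P_{\eps'}$. It is the Poincar\'e map of a vector field $C^\infty$-close to the given one at $\eps=\eps'$. Multiply this perturbation by a fixed bump function of $\eps$ equal to $1$ at $\eps'$. The result is a nearby system in $U_k$.
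\end{proof}

\section{Normalization}

\subsection{Nonlinear transition}

Along a trajectory, the derivative of the transition map from $y=y_1$ to $y=y_2$ is $E(y_1,y_2)=\exp(\eps^{-1}\int_{y_1}^{y_2}f_x\,dy)$. We also have
\begin{equation}\label{eq-df}
\frac{df}{dy}=\frac{ff_x}{\eps}+f_y .
\end{equation}
Therefore, on any piece of a trajectory where $f>0$,
\begin{equation}\label{eq-E}
f|_{y_1}\,E(y_1,y_2)=f|_{y_2}\,\exp\Big(-\int_{y_1}^{y_2}\frac{f_y}{f}\,dy\Big).
\end{equation}

\begin{lemma}\label{lem-rough}
There is $C$ with the following property. Fix a small $\nu>0$, and let $y_1,y_2$ both lie in $[-\pi,-1+\nu]$ or both in $[1-\nu,\pi]$. Then, for small $\eps$, we have $|\ln E(y_1,y_2)|\le C\nu/\eps$. The derivatives of orders $1$ to $5$ of the transition map in $(x,\eps)$ are at most $e^{C\nu/\eps}$.
\end{lemma}
\begin{proof}
Where $|y|\ge1+\nu$, the function $f$ is bounded away from zero, so $\ln E$ is bounded by~\eqref{eq-E}. The remaining interval has length $2\nu$, and $f_x$ is bounded. This gives the first claim.

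Each further derivative solves a linear equation with fundamental solution $E$. Its forcing term is a polynomial, with bounded coefficients, in $1/\eps$ and the derivatives of lower order. The second claim follows by induction.
\end{proof}

\subsection{Normalization near the slow curve}

\begin{theorem}[{\cite[Theorem 3]{GI}}; see also {\cite[Section 3.2]{S1}}]\label{thm-nf}
Fix $\nu>0$ and a finite order of smoothness. Near $M^\pm\cap\{|y|\le1-\nu\}$ there are charts $(\xi_\pm,y)$, of this smoothness in $(x,y,\eps)$ for small $\eps\ge0$, in which the system reads
\[
\dot\xi_\pm=\lambda^\pm(y,\eps)\,\xi_\pm,\qquad \dot y=\eps,\qquad \lambda^\pm(y,0)=\lambda^\pm(y).
\]
\end{theorem}

We recall why $y$ can be kept unchanged. Extend the system near the given arc to all $y$, keeping it uniformly normally hyperbolic. Let $z$ be the deviation of $x$ from Fenichel's invariant curve, so that $\dot z=z(\lambda^\pm+z\omega)$ with $\omega$ smooth. Then $\xi_\pm=z\exp\int_0^{\mp\infty}z\omega$, where the integral is taken in time along the trajectory. In particular, $\partial\xi_\pm/\partial x=1$ on $\{\xi_\pm=0\}$.

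\section{Properties of the Poincar\'e map}

\subsection{Shape: proof of Lemma~\ref{lem-shape}}\label{ssec-shape}

\subsubsection{The position of the jump}

By~\eqref{eq-norm}, in the strip $|y|<1$ the line $x=0$ is crossed only downwards and the line $x=\pi$ only upwards. So a trajectory can pass from the region $0<x<\pi$ to the region $-\pi<x<0$, but never back. Let $Y(u)$ be the value of $y$ at which the trajectory of $u$ makes this passage. Put $Y=1$ if it stays in the first region, and $Y=-1$ if it stays in the second.

For the fast equation, $[0,\pi]$ lies in the basin of $M^+$ in reverse time, and $[-\pi,0]$ lies in the basin of $M^-$. So for every $\nu>0$ the trajectory is $o(1)$-close to $M^+$ over $[-1+\nu,Y-\nu]$ and to $M^-$ over $[Y+\nu,1-\nu]$. Using Lemma~\ref{lem-rough} and letting $\nu\to0$, we get
\begin{equation}\label{eq-PY}
\eps\ln P'(u)=\Phi^+(Y)-\Phi^-(Y)+o(1).
\end{equation}

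\subsubsection{Trajectories with a given jump}

Consider the trajectory through $(\pi,y)$ if $\sigma=+$, and through $(0,y)$ if $\sigma=-$. Write its initial point as $u=\sigma e^{-\Psi^+_\sigma(y)/\eps}$. Write its final point, modulo $2\pi$, as $t-\sigma e^{-\Psi^-_\sigma(y)/\eps}$. The signs here, and the lifts in assertion 2, are correct because over $|y|<1$ the trajectory through $G^-$ stays in $0<x<\pi$ and the trajectory through $G^+$ stays in $-\pi<x<0$.

We claim that, on every compact interval $I\subset(-1,1)$ containing $y_*$,
\begin{equation}\label{eq-Psi}
\Psi^\pm_\sigma=\Phi^\pm+c^\pm+O(\eps)\ \text{ in }C^3(I),\qquad c^\pm\to0,\qquad |\partial_\eps\Psi^\pm_\sigma|\le e^{o(1)/\eps},
\end{equation}
where $c^\pm=\Psi^\pm_+(y_*)-s_*$. By time reversal it suffices to treat $\Psi^+_\sigma$.

Take $\nu$ small, and then $\beta>0$ so small that the charts of Theorem~\ref{thm-nf} contain $\{|\xi_\pm|\le\beta\}$ and these sets miss $x=0,\pi$. The trajectory leaves $\{|\xi_+|\le\beta\}$ at $\tilde y=y-\eps\vartheta_\sigma(y,\eps)$. The time $\vartheta_\sigma$ is bounded and smooth up to $\eps=0$, by transversality. So on the section $y=-1+\nu$ its coordinate is
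\[
\xi=\sigma\beta\exp\Big(-\frac1\eps\int_{-1+\nu}^{\tilde y}\lambda^+(v,\eps)\,dv\Big).
\]
We have $e^{-(A^+-c)/\eps}\le|\xi|\le e^{-c/\eps}$, where $c>0$ depends on $I$ but not on $\nu$.

The trajectory through $G^-$ lies in the chart at $y=1-\nu$. By Lemma~\ref{lem-rough} and the normal form, its coordinate $\xi_0$ at $y=-1+\nu$ satisfies $|\xi_0|+|\partial_\eps\xi_0|\le e^{-(A^+-C\nu)/\eps}$.

Let $R$ be the transition map from the section $y=-1+\nu$, with coordinate $\xi_+$, to the section $y=-\pi$. Then
\[
u=R(\xi)-R(\xi_0)=\xi R'(0)(1+\zeta).
\]
If $\nu$ is small compared with $c$, Lemma~\ref{lem-rough} shows that $\zeta$ is exponentially small, together with three derivatives in $y$ and one in $\eps$. Up to a term that is exponentially small in the same sense,
\begin{equation}\label{eq-Psi-exact}
\Psi^+_\sigma(y)=\int_{-1+\nu}^{\tilde y}\lambda^+(v,\eps)\,dv-\eps\ln\big(\beta R'(0)\big).
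\end{equation}
The last term depends on neither $y$ nor $\sigma$. It is $O(\nu)$, and its $\eps$-derivative is at most $e^{C\nu/\eps}$. Since $\Psi^+_\sigma$ does not depend on $\nu$, the claim~\eqref{eq-Psi} follows.

\subsubsection{End of the proof}

We have $b_\sigma=\Psi^-_\sigma\circ(\Psi^+_\sigma)^{-1}$, which gives the expansion in assertion 2. Assertion 3 follows from~\eqref{eq-Psi} and the implicit function theorem applied to the equation $\Psi^+_+(y)=\Psi^-_+(y)$.

Next we compare the trajectories of $h$ and $-h$. By~\eqref{eq-Psi-exact}, they leave $\{|\xi_+|\le\beta\}$ at the same $y$, up to an exponentially small error. They then reach $\{|\xi_-|\le\beta\}$ after bounded times $t_+$ and $t_-$. The analogue of~\eqref{eq-Psi-exact} for $\Psi^-_\sigma$ gives
\[
\varphi_-(h)/\varphi_+(h)=\exp\big(\lambda^-(y)(t_+-t_-)+o(1)\big).
\]
At $\eps=0$ the difference $t_+-t_-$ does not depend on $\beta$, because the equation is linear in both charts. Letting $\beta\to0$ shows that it equals $\mathrm{p.v.}\oint dx/f$. This completes assertion 2.

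Finally, trajectories do not cross. So for $|y|<1$ the set $\{Y\ge y\}$ is the arc around $0$ with ends $\sigma e^{-\Psi^+_\sigma(y)/\eps}$. Likewise, $P(\{Y\le y\})$ is the arc around $t$ with ends $t-\sigma e^{-\Psi^-_\sigma(y)/\eps}$. Since $I$ in~\eqref{eq-Psi} is arbitrary, we get, uniformly in $u$,
\[
s(u)=\Phi^+(Y)+o(1),\qquad \min\{-\eps\ln|P(u)-t|,\,A^-\}=\Phi^-(Y)+o(1).
\]
With~\eqref{eq-PY} this gives assertion 1; note that $Y\ge y_0$ makes the trajectory a canard. \qed

\subsection{Returns: proof of Lemma~\ref{lem-return}}\label{ssec-return}

In this subsection and the next, all constants depend only on the data listed in Lemma~\ref{lem-growth}, unless we say otherwise. The threshold for $\eps$ may depend on the system. Put $H=P^2$.

\subsubsection{Power-like behaviour}

By~\eqref{eq-t}, we have $|t|\le Cr$. So every point outside $K\cup P(K)$ has level between $b(s_*+\delta)-o(1)$ and $s_*+\delta+o(1)$. Such levels lie in $J$, and hence $\Sch P<0$ there by~\eqref{eq-jets}. For levels in $J$ we also have
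\[
k_0\le-h\varphi'_\sigma/\varphi_\sigma\le k_1,\qquad C^{-1}\le\varphi_-/\varphi_+\le C,\qquad \varphi_+(r)=r .
\]
Choose a small constant $\theta_0>0$. For $h_*\le h\le\theta_0r$ the ratio $|t|/\varphi_\sigma(h)$ is then small, and $K(h)$ and $P(K(h))$ are disjoint. Modulo $2\pi$,
\[
H(\sigma h)=t+\sigma\chi_\sigma(h),\qquad \chi_\sigma(h)=\varphi_{-\sigma}\big(\varphi_\sigma(h)-\sigma t\big).
\]
In this range of $h$,
\begin{equation}\label{eq-chi}
k_0\le\frac{h\chi_\sigma'}{\chi_\sigma}\le2k_1^2,\qquad C^{-1}\le\frac{\chi_-}{\chi_+}\le C,\qquad C^{-1}\le\frac{\chi_\sigma(\theta_0r)}{r}\le C .
\end{equation}

\subsubsection{Separation of the iterates}

Let $N(h)\ge2$ be the least $j\ge1$ such that $P^j(K(h))$ meets $K(h)$, or $\infty$ if there is none. It does not decrease when $h$ decreases.

\begin{proposition}\label{prop-step}
There is a constant $\theta\in(0,1/4]$ such that, for $h_*/\theta\le h\le\theta_0r$, the inequality $N(\theta h)<q$ implies $N(h)<N(\theta h)$.
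\end{proposition}
\begin{proof}
Suppose that $N(h)=N(\theta h)=N<q$. We show that $P^N$ has a fixed point, which is impossible.

The arcs $P^{-j}(K(h))$, $1\le j\le N-2$, miss $K(h)\cup P(K(h))$. So $V=P^{-(N-2)}$ has $\Sch V\ge0$ on $K(h)$, and $(V')^{-1/2}$ is concave there. A positive concave function on $K(h)$ varies by a factor of at most $3$ on $K(h/2)$. Hence $V'$ varies by a factor of at most $9$ on $K(h/2)$.

Take $z\in K(\theta h)$ with $P^N(z)\in K(\theta h)$. If the arc $P^{-N}(K(h/2))$ lies in $K(h/2)$, we have a fixed point. Otherwise this arc, which contains $z$, contains one of the segments $\pm[h/4,h/2]$. Then $V(K(h/2))$ contains the $H$-image of that segment. By~\eqref{eq-chi}, this image has length at least $c\chi_+(h)$. Consequently $V'\ge c\chi_+(h)/h$ on $K(h/2)$.

It follows that $V(K(2\theta h))$ contains the neighbourhood of $H(z)$ of radius $c\theta\chi_+(h)$. On the other hand, $H(K(2\theta h))$ contains $H(z)$ and has length at most $C\theta^{k_0}\chi_+(h)$, again by~\eqref{eq-chi}. The constants do not depend on $\theta$, and $k_0>1$. So $H(K(2\theta h))\subset V(K(2\theta h))$ for small $\theta$. This means that $P^N$ maps $K(2\theta h)$ into itself, and so has a fixed point.
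\end{proof}

\begin{proposition}\label{prop-records}
The function $N(h)$ takes at most $L+1$ values less than $q$.
\end{proposition}
\begin{proof}
Let $N=N(h)<q$, and take $z$ and an integer $i$ such that $z$ and $P^N(z)-2\pi i$ lie in $[-h,h]$. Let $\|\cdot\|$ be the distance to $\bbZ$. Suppose that $\|j\rho\|<\|N\rho\|$ for some $0<j<N$. Then, for a suitable sign and integer $i'$, the number $\pm j\rho-i'$ lies strictly between $0$ and $N\rho-i$.

For integers $a,a'$ with $a\rho\ne a'$, the function $P^a(u)-2\pi a'-u$ has everywhere the sign of $a\rho-a'$. So $P^{\pm j}(z)-2\pi i'$ lies between $z$ and $P^N(z)-2\pi i$. This contradicts the minimality of $N$. Thus $\|j\rho\|\ge\|N\rho\|$ for $0<j<N$.

If $N\le q/2$, these inequalities are strict. By Lagrange's theorem on best approximations, $N$ is then one of the denominators $q_0,\dots,q_{L-1}$ of the convergents of $\rho$. If $N>q/2$, the inequalities force $\|N\rho\|=1/q$, which leaves at most one value.
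\end{proof}

Fix $h=\theta^{L+1}\theta_0r\ge re^{-CL}$. If $c_0$ is small, then $h\ge4h_*$. If $N(h)$ were less than $q$, the $L+2$ numbers $N(\theta^j\theta_0r)$, $0\le j\le L+1$, would be distinct by Proposition~\ref{prop-step}. This contradicts Proposition~\ref{prop-records}. Therefore
\begin{equation}\label{eq-disjoint}
\text{the arcs }P^j(K(h)),\ 0\le j<q,\text{ are pairwise disjoint.}
\end{equation}

\subsubsection{Distortion}

\begin{proposition}\label{prop-dist}
The map $Q=P^{q-2}$ satisfies $|\ln Q'|\le CL$ and $|Q''/Q'|\le e^{CL}/r$ on $H(K(h/2))$.
\end{proposition}
\begin{proof}
The complement of $P(K(h))$ lies in $\{|u|\le re^{CL}\}$. Let $\psi=\ln P'$ outside $K(h)\cup P(K(h))$, and $\psi=0$ on this set. By~\eqref{eq-jets}, we have $|\psi(\pm r)|\le C$ and $|u\psi'|\le C$. So both $\sup|\psi|$ and the total variation of $\psi$ are at most $CL$.

A periodic orbit cuts the circle into $q$ half-open arcs, and every orbit segment of length $q$ visits each of them once. So any two sums $\sum_{j=0}^{q-1}\psi(P^j(z))$ differ by at most the variation of $\psi$.

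If $z\in K(h)$ or $z\in P^{-q}(K(h))$, then by~\eqref{eq-disjoint} the points $P^j(z)$, $2\le j<q$, miss $K(h)\cup P(K(h))$. For such $z$ the sum equals $\ln Q'(H(z))+O(L)$. Hence $\ln Q'$ oscillates by at most $CL$ on the set $H(K(h))\cup Q^{-1}(K(h))$.

The arcs $H(K(h))$ and $K(h)$ have length at least $re^{-CL}$. The arcs $Q(H(K(h)))$ and $Q^{-1}(K(h))$ miss $P(K(h))$, so they have length at most $re^{CL}$. By the mean value theorem, $Q'\le e^{CL}$ somewhere on $H(K(h))$, and $Q'\ge e^{-CL}$ somewhere on $Q^{-1}(K(h))$. Thus $|\ln Q'|\le CL$ on $H(K(h))$.

On this arc $w=(Q')^{-1/2}$ is convex, with values in $[e^{-CL},e^{CL}]$. By~\eqref{eq-chi}, the points of $H(K(h/2))$ are at distance at least $re^{-CL}$ from its ends. So $|Q''/Q'|=2|w'/w|\le e^{CL}/r$ at these points.
\end{proof}

\subsubsection{End of the proof}

Let $u\in2K$ and $s=s(u)\ge s_*+\delta-o(1)$. Then $b(s)$ stays below $s_*$ by a fixed amount, so $|P(u)-t|$ is exponentially larger than $|t|$. By Lemma~\ref{lem-shape}, $s(P(u))=b(s)+o(1)$, and
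\begin{equation}\label{eq-H}
\begin{gathered}
\eps\ln H'(u)=-D(s)+o(1),\\ \min\{-\eps\ln|H(u)-t|,\,A^-\}=b(b(s))+o(1).
\end{gathered}
\end{equation}
Since $b(b(s_*+\delta))>s_*+k_0^2\delta$, both $|uH'(u)|$ and the length of $H(2K)$ are at most $re^{-k_0^2\delta/\eps}$.

Decrease $c_0$ so that $Cc_0<(k_0^2-1)\delta$, with $C$ from Proposition~\ref{prop-dist}. That proposition then gives four facts: $|d|\le C_1\eps L$; the arc $\Pi(2K)$ is shorter than $h_*$; $\ln Q'=d/\eps+o(1)$ on $H(2K)$; and $uH'(u)\,(Q''/Q')(H(u))=o(1)$. Together with~\eqref{eq-disjoint} and~\eqref{eq-H}, this proves assertions 1 and 2.

If $s$ is bounded away from $A^+$, then~\eqref{eq-jets} applies at both $u$ and $P(u)$. It gives
\[
\frac{uH''}{H'}=\big(b'(s)-1\big)+b'(s)\big(b'(b(s))-1\big)+o(1)=D'(s)+o(1).
\]
Also, by~\eqref{eq-H}, $|H(0)-t|\le e^{-(A^-+o(1))/\eps}$ is negligible compared with $|H(u)-t|$. Hence $|H(u)-H(0)|=e^{-(b(b(s))+o(1))/\eps}$. Composing with $Q$ gives assertion 3. \qed

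\subsection{Growth: proof of Lemma~\ref{lem-growth}}

We replace $P$ by a true critical circle map and apply the smallest-interval argument of Herman and \'Swi\k{a}tek. For bounded $L$ the claim follows from $|d|\le C_1\eps L$, so we assume that $L$ is large.

\subsubsection{A critical model}

Replace $t$ by $\hat t=H(0)$, taken in $[-\pi,\pi)$, in the definition of $\varphi_\sigma$. Since $|\hat t-t|\le e^{-(A^-+o(1))/\eps}$, this changes $b_\sigma$ on $J$ by an exponentially small amount in $C^3$.

Extend $b$ from a neighbourhood of $J$ to $\bbR$, linearly near infinity and keeping $k_0<-b'<k_1$. In the expansion of $b_\sigma$ in Lemma~\ref{lem-shape}, multiply the term $O(\eps)$ by a cutoff function that is supported in $J$ and equals $1$ on $[b(s_*+3\delta/2),s_*+3\delta/2]$. We obtain functions $\hat\varphi_\sigma$ on $(0,\infty)$ with
\begin{equation}\label{eq-model}
k_0\le-h\hat\varphi_\sigma'/\hat\varphi_\sigma\le k_1,\qquad C^{-1}\le\hat\varphi_-/\hat\varphi_+\le C .
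\end{equation}
The formula $\hat P(\sigma h)=\hat t-\sigma\hat\varphi_\sigma(h)$ defines a homeomorphism of $\bbR\cup\{\infty\}$. It agrees with $P$ outside $K\cup P(K)$, sends $0\mapsto\infty\mapsto\hat t$, and has $\Sch\hat P<0$ away from $0$ and $\infty$. Its orbit $x_i=\hat P^i(0)$ is the periodic orbit of $0$ under $P$, with $P(0)$ replaced by $\infty$.

For four cyclically ordered points put
\[
\mathrm{cr}(z)=\frac{|z_2-z_3|\,|z_1-z_4|}{|z_1-z_2|\,|z_3-z_4|}.
\]
We use two standard facts.
\begin{itemize}
\item A map with negative Schwarzian derivative increases $\mathrm{cr}$ (see~\cite{MS}). So $\mathrm{cr}(z)\le\mathrm{cr}(\hat Pz)$ if the arc $[z_1,z_4]$ misses $0$ and $\infty$.
\item For any position of the points, an upper bound for $\mathrm{cr}(\hat Pz)$ gives an upper bound for $\mathrm{cr}(z)$, independent of $\eps$. Indeed, $\hat P$ is a M\"obius map composed with the map $\sigma h\mapsto\sigma/\hat\varphi_\sigma(h)$, which is uniformly quasisymmetric by~\eqref{eq-model}. Quasisymmetric maps and their inverses take bounded cross-ratios to bounded cross-ratios~\cite{V}.
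\end{itemize}

\subsubsection{Decay of the closest returns}

Give $x_i$ the label $i\rho\bmod1$. The labels have the same cyclic order as the points. The points $x_1=\infty$, $x_2$, $x_3$ have labels close to $0.62$, $0.24$, $-0.15$. The partial quotients of $\rho$ are at most $2$. So for $N\le q$ the labels of $x_0,\dots,x_{N-1}$ cut $\bbR/\bbZ$ into arcs with lengths between $c/N$ and $C/N$.

Let $N_0\le N\le q$, where $N_0$ is a large constant. Among $x_0,\dots,x_{N-1}$ choose four neighbouring points $z_1,\dots,z_4$ so that the chordal distance from $z_2$ to $z_3$ is least. The cross-ratio may be computed with chordal distances, so $\mathrm{cr}(z)\le3$.

Let $z_2=x_i$, and pull the four points back by $\hat P^{-i}$. The arc $\hat P^{-j}[z_1,z_4]$, $1\le j\le i$, contains $0$ or $\infty$ only if $x_j$ or $x_{j+1}$ lies in $[z_1,z_4]$. This happens at most nine times. We therefore obtain orbit points $z_1'<z_2'=0<z_3'<z_4'$ with
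\[
\frac{z_3'}{z_4'-z_3'}\le\mathrm{cr}(z')\le C .
\]
So there are two orbit points with labels in $[c/N,C/N]$ whose ratio is at least $1+1/C$.

Let $N$ run from $N_0$ to $q$ along a geometric progression with a large constant ratio. Then these intervals of labels are disjoint, and there are at least $cL$ of them. Hence the least positive orbit point $e_+$ satisfies $e_+\le x_2e^{-cL}$. Pulling back $z_3$ instead of $z_2$, we find that the greatest negative orbit point $-e_-$ satisfies $e_-\le|x_3|e^{-cL}$.

Since $\rho_{\kappa,\mu}(0)=1/2$, formulas~\eqref{eq-t} and~\eqref{eq-rho} show that $|t|/r$ is bounded away from $0$ and $\infty$. Thus $x_2$ and $x_3$ are $O(r)$, and
\[
e_\pm=O(re^{-cL}).
\]
Only the constant implied in this $O$ may depend on the system itself.

\subsubsection{End of the proof}

The map $\hat Q=\hat P^{q-2}$ sends $\hat P^2[-e_-,0]$ onto $[-e_-,0]$, and $\hat P^2[0,e_+]$ onto $[0,e_+]$. Its Schwarzian derivative is negative in the interior of $\hat P^2[-e_-,e_+]$, because for $2\le j<q$ the only orbit point inside $\hat P^j[-e_-,e_+]$ is $x_j\ne0,\infty$.

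As in~\eqref{eq-chi}, the two source intervals have lengths at most $Cr(e_\pm/r)^{k_0}$. So on each side of $x_2$ there is a point where $\hat Q'\ge c(r/e_\pm)^{k_0-1}$. By convexity of $(\hat Q')^{-1/2}$, the smaller of these two bounds also holds at $x_2$. Therefore
\[
d=\eps\ln\hat Q'(x_2)\ge c_1\eps L-O(\eps).
\]
The lemma is proved. \qed

\section{Influence of the jump point: proof of Lemma~\ref{lem-monot}}

Let $x(y)$ be the trajectory through $G^+$. Differentiating the equation $\eps\,dx/dy=f$ in $\eps$, we get
\begin{equation}\label{eq-da}
\frac{da^-}{d\eps}=-\frac1{\eps^2}\int_{-1}^{\pi}(f-\eps f_\eps)\,E(y,\pi)\,dy .
\end{equation}
Fix $\nu>0$ so small that $f_y>0$ on $M\cap\{y\ge1-\nu\}$. The trajectory follows $M^-$. As in~\eqref{eq-PY}, we have $\eps\ln E(y,\pi)=-\Phi^-(y)+o(1)$ for $|y|\le1$. So the part $y\le1-\nu$ of the integral is exponentially small.

We claim that $f\ge c\eps$ along the trajectory for $1-\nu\le y\le\pi$. At $y=1-\nu$ the trajectory is exponentially close to the invariant curve $\xi_-=0$. On that curve $f/\eps$ equals the slope, which tends to $-f_y/f_x>0$. For $y\ge1-\nu$, the equality $f=c\eps$ can hold only near $M$, where $f_y$ is bounded below by a positive constant. If $c$ is small,~\eqref{eq-df} gives $df/dy>0$ at any such point. This proves the claim.

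By~\eqref{eq-E}, on $[1-\nu,\pi]$ the integrand of~\eqref{eq-da} equals
\[
f|_{\pi}\,\Big(1-\frac{\eps f_\eps}{f}\Big)\,X_\eps(y),\qquad X_\eps(y)=\exp\Big(-\int_y^\pi\frac{f_y}{f}\Big).
\]
The middle factor is bounded, and it tends to $1$ for $y>1$. We have $f_y/f\ge-C$, since this ratio is positive near $M$ and bounded elsewhere. So $X_\eps$ is bounded, and $X_\eps(y)\le CX_\eps(y')$ for $y\le y'$.

For $y>1$, the time average of $f_y/f$ over a period of the fast motion is
\[
\frac1{\Theta}\oint\frac{f_y}{f^2}\,dx=-\frac{\Theta'}{\Theta}.
\]
By the averaging theorem for one fast angle, $X_\eps(y)\to\Theta(\pi)/\Theta(y)$ for each $y>1$. Since $\Theta(y')\to\infty$ as $y'\to1^+$, it also follows that $X_\eps(y)\to0$ for $1-\nu\le y\le1$. Finally, $f|_\pi\to2\pi/\Theta(\pi)$ by~\eqref{eq-norm}. Dominated convergence gives
\[
\eps^2\frac{da^-}{d\eps}\to-2\pi\int_1^\pi\frac{dy}{\Theta(y)}.
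\]
Applied to $f(-x,-y,\eps)$, the same argument gives $\eps^2\,da^+/d\eps\to2\pi\int_{-\pi}^{-1}dy/\Theta(y)$. Subtracting, we obtain $\eps^2T'(\eps)\to-2\pi W$. \qed

\end{document}
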